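\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\expect}[1]{\mathbb{E}\left(#1\right)}

\title{A short proof of the emergence of a giant rainbow component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give each edge of the binomial random graph $G(n,p)$ an independent, uniformly random colour from a set of $\Theta(n)$ colours. Cooley, Do, Erde and Missethan showed that if $p=\frac{1\pm\eps}{n}$, where $\eps=o(1)$ and $\eps^3n\to\infty$, then with high probability some rainbow tree covers almost all of the largest component. We give a short proof of their theorem. It combines the classical description of the largest components of the uncoloured graph with first moment estimates and a comparison with percolation. It needs no information about the $2$-core, no model for the structure of the giant component and no enumeration of forests.
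\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Write $G_c(n,p)$ for the binomial random graph $G(n,p)$ in which every edge has been given an independent, uniformly random colour from $[c]$, and call a subgraph \emph{rainbow} if no colour occurs on it twice. The study of such subgraphs goes back to Frieze and McKay \cite{FM94}, who found the time at which a rainbow spanning tree appears in the randomly coloured graph process.

This paper concerns edge probabilities close to $\frac1n$, where the giant component of Erd\H{o}s and R\'enyi \cite{ER60} appears. Building on work of Bollob\'as \cite{B84}, {\L}uczak described the largest components of the uncoloured graph on both sides of the critical window (see also \cite[Chapter 5]{JLR}). As usual, \emph{whp} means with probability tending to one as $n\to\infty$.

\begin{theorem}[\cite{L90}]\label{t:Luczak}
Suppose that $\eps=\eps(n)>0$ satisfies $\eps=o(1)$ and $\eps^3n\to\infty$.
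\begin{enumerate}[(a)]
\item For $p=\frac{1-\eps}{n}$, whp the largest component of $G(n,p)$ is a tree of order $(2+o(1))\eps^{-2}\log(\eps^3n)$.
\item For $p=\frac{1+\eps}{n}$, whp the largest component of $G(n,p)$ has order $(2+o(1))\eps n$, and every other component has order $o(\eps n)$.
\end{enumerate}
\end{theorem}

Cooley, Do, Erde and Missethan \cite{CDEM} proved that, with linearly many colours, the largest rainbow tree has the same asymptotic order as the largest component in both cases. Their supercritical argument studies the $2$-core through the configuration model and a theorem on random graphs with given degrees, and then analyses the random forest attached to the core.

Bell and Frieze \cite{BF23} later treated small \emph{constant} $\eps>0$, where they found a rainbow tree of order $\left(2\eps-O\left(\eps^2\log(1/\eps)\right)\right)n$. They colour the most important edges first and compare the resulting deletions with percolation. To control the other edges they use the model of the giant component due to Ding, Lubetzky and Peres \cite{DLP14}, a tail estimate for the Borel distribution and concentration inequalities.

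\subsection{Main results}
We give a new proof of the main theorem of \cite{CDEM}, which appears there as Theorem~1.3.

\begin{theorem}[\cite{CDEM}]\label{t:main}
Suppose that $c=\Theta(n)$, and that $\eps=\eps(n)>0$ satisfies $\eps=o(1)$ and $\eps^3n\to\infty$. Then whp the maximum order of a rainbow tree in $G_c(n,p)$ is
\begin{enumerate}[(a)]
\item $(2+o(1))\eps^{-2}\log(\eps^3n)$, if $p=\frac{1-\eps}{n}$;
\item $(2+o(1))\eps n$, if $p=\frac{1+\eps}{n}$.
\end{enumerate}
In both cases whp a rainbow tree of this asymptotic order lies inside the largest component.
\end{theorem}

The upper bounds are immediate from Theorem~\ref{t:Luczak}, so only the lower bounds need proof. Besides Theorem~\ref{t:Luczak}, the only fact that we quote is that a branching process with offspring distribution $\mathrm{Po}(1)$ dies out almost surely.

\subsection{Proof outline and key ideas}
As in \cite{CDEM}, we delete parts of the largest component $L$ until what remains is rainbow. In the subcritical case we delete every edge whose colour is repeated in $L$, as is done there, and we bound the loss simply by counting the paths in $G(n,p)$.

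In the supercritical case an edge of $L$ has a repeated colour with probability $\Theta(\eps)$, so we cannot afford to delete all such edges. Call an edge of $L$ \emph{light} if it is a bridge which cuts off fewer than $\eps^{-1/2}$ vertices, and \emph{heavy} otherwise. The proof has three steps.
\begin{enumerate}[(1)]
\item There are only $o(\eps n)$ heavy edges.
\item We can therefore make the heavy edges rainbow by deleting each edge of $G(n,p)$ independently with probability $o(\eps)$. What remains is again a binomial random graph, and by Theorem~\ref{t:Luczak} it still has a component of order $(2+o(1))\eps n$.
\item On average $O(\eps^2n)$ light edges have a repeated colour. Deleting all of them costs $O(\eps^{3/2}n)$ vertices.
\end{enumerate}

The idea of Step (2) is due to Bell and Frieze \cite{BF23}, and the idea of ranking bridges by the number of vertices they cut off appears in both \cite{CDEM} and \cite{BF23}. An earlier comparison between random colourings and percolation was given by Ferber and Krivelevich \cite{FK16}, following McDiarmid \cite{M80}.

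The simplification comes from using a single threshold, defined without reference to the $2$-core, and from the proof of Step (1). A heavy edge joins the giant component of the rest of the graph to a vertex in a fairly large component. There are few such pairs of vertices, and each is an edge with probability $p$. This standard way of counting pivotal edges, familiar from the Margulis--Russo formula, replaces all of the structure theory in the earlier proofs.

\subsection{Outline of the paper}
Section~\ref{s:prelim} contains two elementary lemmas, and Section~\ref{s:proof} contains the proof of Theorem~\ref{t:main}. Section~\ref{s:discussion} comments on the number of colours and on the error term.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
All asymptotics are as $n\to\infty$, and we assume throughout that $n$ is large. We write $|G|$ for the order of a graph $G$. When speaking of \emph{the} largest component of a graph on $[n]$, we break ties by some fixed rule.

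\subsection{Branching processes}
The following fact is standard.

\begin{lemma}\label{l:branching}
If $np\to1$ and $K=K(n)\to\infty$, then the probability $\rho$ that a given vertex of $G(n,p)$ lies in a component of order at least $K$ tends to zero.
\end{lemma}

\begin{proof}
Breadth-first search shows that the order of this component is stochastically dominated by the total size of a branching process with offspring distribution $\mathrm{Bin}(n,p)$. For fixed $j$, whether the total size reaches $j$ depends only on the offspring of the first $j-1$ individuals. The probability that it does so therefore converges to the corresponding probability $q_j$ for offspring distribution $\mathrm{Po}(1)$. Thus $\limsup\rho\le q_j$ for every $j$, and $q_j\to0$ because the Poisson process dies out almost surely.
\end{proof}

\subsection{Random colourings and percolation}
The next lemma is a form of the coupling used in \cite[Section 3]{BF23}.

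\begin{lemma}\label{l:percolation}
Let $G$ be a graph, let $s\le c$ be positive integers and let $H$ be a set of at most $s$ edges of $G$. Colour the edges of $G$ independently and uniformly from $[c]$. Then there is a spanning subgraph $G'$ of $G$, determined by the colouring, such that
\begin{enumerate}[(a)]
\item the edges of $G$ belong to $G'$ independently, each with probability $1-s/c$;
\item the edges in $H\cap E(G')$ have distinct colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Reveal the colours one at a time, starting with the edges of $H$. Just before revealing the colour of an edge $e$, choose by a fixed rule a set of exactly $s$ \emph{forbidden} colours which, if $e\in H$, includes every colour seen so far. This is possible since $|H|\le s$. Put $e$ in $G'$ if and only if its colour is not forbidden. Whatever the earlier colours were, this happens with probability exactly $1-s/c$, which gives (a). An edge of $H\cap E(G')$ differs in colour from all earlier edges, which gives (b).
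\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

In this section $c$ and $\eps$ are as in Theorem~\ref{t:main}, the graph $G=G(n,p)$ is the uncoloured graph underlying $G_c(n,p)$, and $L$ is its largest component. Recall that we only have to find a large rainbow tree in $L$.

\subsection{The weakly subcritical regime}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Let $p=\frac{1-\eps}{n}$ and $\lambda=\log(\eps^3n)$, so that $\lambda\to\infty$. Let $W$ be the sum of the lengths of all paths in $G$, each counted once in either direction. Then
\[
\expect{W}\le\sum_{\ell\ge1}\ell\, n^{\ell+1}p^{\ell}=n\sum_{\ell\ge1}\ell(1-\eps)^\ell\le \frac{n}{\eps^2}.
\]
By Markov's inequality and Theorem~\ref{t:Luczak}(a), whp $W\le\lambda^{1/2}\eps^{-2}n$ and $L$ is a tree of order $k=(2+o(1))\lambda\eps^{-2}$. Condition on such a graph $G$. By averaging, some vertex $r$ of $L$ satisfies $\sum_{v\in V(L)}\mathrm{dist}(r,v)\le W/k$.

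Now reveal the colours, and delete every edge of $L$ which has the same colour as another edge of $L$. The component $T$ of $r$ in what remains is a rainbow tree. Each edge is deleted with probability at most $k/c$, and a vertex $v$ of $L$ lies outside $T$ only if an edge on the path from $r$ to $v$ is deleted. Hence
\[
\expect{k-|T|}\le\frac kc\sum_{v\in V(L)}\mathrm{dist}(r,v)\le\frac Wc=O\left(\lambda^{1/2}\eps^{-2}\right).
\]
By Markov's inequality, whp $k-|T|\le\lambda^{3/4}\eps^{-2}=o(k)$.
\end{proof}

\subsection{The weakly supercritical regime}
Let $p=\frac{1+\eps}{n}$ and $K=\eps^{-1/2}$. Call an edge $e$ of $L$ \emph{heavy} if every component of $L-e$ has order at least $K$, and \emph{light} otherwise. Call $G$ \emph{typical} if $\eps n\le|L|\le3\eps n$ and all other components of $G$ have order less than $\eps n/2$. By Theorem~\ref{t:Luczak}(b), whp $G$ is typical.

\begin{lemma}\label{l:heavy}
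There is a positive integer $s=s(n)=o(\eps n)$ such that whp $L$ has at most $s$ heavy edges.
\end{lemma}

\begin{proof}
Say that an ordered pair $(u,v)$ of distinct vertices is \emph{marked} in a graph on $[n]$ if the largest component contains $u$ and has order at most $3\eps n$, and the component containing $v$ has order at least $K$. Let $X$ be the number of pairs $(u,v)$ such that $uv\in E(G)$ and $(u,v)$ is marked in $G-uv$.

If $G$ is typical, then it has at most $X$ heavy edges. Indeed, let $e$ be heavy. Some component of $L-e$ has order at least $|L|/2\ge\eps n/2$, so the largest component of $G-e$ is a component of $L-e$. It therefore contains an end $u$ of $e$ and has order at most $3\eps n$. Since $e$ is heavy, its other end $v$ lies in a component of $G-e$ of order at least $K$. Thus $(u,v)$ is counted by $X$.

It remains to bound $X$. The event $A_{uv}$ that $(u,v)$ is marked in $G-uv$ is independent of whether $uv\in E(G)$, and so
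\[
\prob{A_{uv},\ uv\in E(G)}=\frac{p}{1-p}\,\prob{A_{uv},\ uv\notin E(G)}\le\frac{p}{1-p}\,\prob{(u,v)\text{ is marked in }G}.
\]
The number of marked pairs in $G$ is always at most $3\eps n$ times the number of vertices in components of order at least $K$. The latter number has expectation $\rho n$, where $\rho=o(1)$ by Lemma~\ref{l:branching}. Summing over all pairs $(u,v)$ gives
\[
\expect{X}\le\frac{p}{1-p}\cdot3\eps n\cdot\rho n\le4\rho\eps n.
\]
By Markov's inequality, whp $X\le s:=\left\lceil\rho^{1/2}\eps n\right\rceil=o(\eps n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Take $s$ from Lemma~\ref{l:heavy}, noting that it depends only on $n$, and reveal $G$ but not its colours. If $G$ is typical and has at most $s$ heavy edges, which holds whp, let $H$ be the set of heavy edges. Otherwise let $H=\emptyset$.

\medskip\noindent\textbf{Heavy edges.}
Reveal the colours and let $G'$ be the subgraph given by Lemma~\ref{l:percolation}. Whatever $G$ is, each of its edges is kept independently with probability $1-s/c$. Hence $G'$ is distributed as $G(n,p')$, where
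\[
p'=p\left(1-\frac sc\right)=\frac{1+(1-o(1))\eps}{n},
\]
because $s/c=o(\eps)$. By Theorem~\ref{t:Luczak}(b), whp $G'$ has a component $L'$ of order $(2+o(1))\eps n$. When $G$ is typical, such a component must lie in $L$.

\medskip\noindent\textbf{Light edges.}
Condition on a typical $G$ with at most $s$ heavy edges, leaving the colouring random. For each light edge $e$, let $S_e$ be the vertex set of a component of $L-e$ of order less than $K$. Since $|L|\ge\eps n>K$, the edge $e$ is a bridge, and it is the only edge of $G$ with exactly one end in $S_e$. Every bridge of $L$ lies in every spanning tree of $L$, so there are at most $3\eps n$ light edges, and $L$ has at most $3\eps n+s\le4\eps n$ edges in total.

Let $S$ be the union of the sets $S_e$ over all light edges $e$ which have the same colour as another edge of $L$. Then
\[
\expect{|S|}\le3\eps n\cdot\frac{4\eps n}{c}\cdot K=O\left(\eps^{3/2}n\right),
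\]
so by Markov's inequality whp $|S|\le\eps^{5/4}n$.

\medskip\noindent\textbf{The rainbow tree.}
Whp all of the above events hold together, and then $L'-S$ is a subgraph of $L$ of order $(2+o(1))\eps n$.

This subgraph is connected. Indeed, a path with both ends outside $S_e$ cannot meet $S_e$, since it would have to use $e$ twice. So any path in $L'$ with both ends outside $S$ avoids $S$.

It is also rainbow. Every light edge whose colour is repeated in $L$ has an end in $S$, so two edges of $L'-S$ with the same colour would both be heavy. They would then both lie in $H\cap E(G')$, contradicting Lemma~\ref{l:percolation}(b).

Any spanning tree of $L'-S$ is therefore a rainbow tree in $L$ of order $(2+o(1))\eps n$.
\end{proof}

\section{Discussion}\label{s:discussion}

The proof of Theorem~\ref{t:main}(b) uses the number of colours twice. For the heavy edges we need an $s$ with $\rho\eps n=o(s)$ and $s=o(\eps c)$, and for the light edges we need $K\eps n=o(c)$. Replacing Lemma~\ref{l:branching} by the standard branching process estimate $\rho=O\left(\eps+K^{-1/2}\right)$ and taking $K=\eps^{-2/3}$, both requirements can be met whenever $c=\omega\left(\eps^{1/3}n\right)$. On the other hand, a rainbow tree of order $(2+o(1))\eps n$ needs at least $(2+o(1))\eps n$ colours.

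\begin{question}
Let $p=\frac{1+\eps}{n}$, with $\eps$ as in Theorem~\ref{t:main}. How small can $c$ be if whp $G_c(n,p)$ is to contain a rainbow tree of order $(2+o(1))\eps n$?
\end{question}

Using just two classes of edges keeps the proof short, at the expense of the error term. In particular, our argument does not recover the finer estimate of Bell and Frieze \cite{BF23} for constant $\eps$, which comes from ordering all of the bridges outside the core by the number of vertices they cut off.

\end{document}
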